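# Limit experiments of GARCH with general Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study GARCH(1,1) with unobserved volatility in Le Cam's framework, when the partial sums of the innovations converge to a Lévy process. For randomly thinned innovations, Buchmann and Müller stated that the limit experiment is a modification of COGARCH. We give a counterexample and prove that the limit is COGARCH itself. For the usual jump distributions, the Le Cam distance has exact order $1/n$. We then treat general Lévy processes, a case those authors left open. If the innovations are Lévy increments, GARCH converges weakly in deficiency to COGARCH if and only if the driving process is compound Poisson or has infinite activity. Among absolutely continuous Lévy measures, we determine when the convergence is uniform on compact parameter sets. For large classes of driving processes, we also give a necessary and sufficient condition on arbitrary i.i.d. innovations.

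## 1. Introduction

The GARCH model of Engle [6] and Bollerslev [3] has two well-known continuous-time limits in law. One is the diffusion of Nelson [15]. The other is the Lévy-driven COGARCH of Klüppelberg, Lindner and Maller [11], obtained as a limit by Kallsen and Vesenmayer [10] and by Maller, Müller and Szimayer [13]. See [1] for recent extensions.

Convergence in law does not justify transferring statistical procedures between two models. That requires convergence in deficiency, which fails for Nelson's diffusion, as Wang [21] proved.

Buchmann and Müller [4] studied this question for COGARCH with compound Poisson noise and randomly thinned innovations. For observed volatility they obtained generic equivalence. For unobserved volatility, their main result, Theorem 2.1 of [4], names a different process, MCOGARCH, as the limit. They left general Lévy noise as an open problem, and we know of no later work that resolves it.

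Is COGARCH, then, ever the limit experiment when only returns are observed? If so, for which driving processes? We show that Theorem 2.1 of [4] is incorrect, and that the limit of thinned GARCH is COGARCH for every jump distribution. We then answer the second question for every Lévy process, taking its increments as innovations. No moment conditions are needed.

The nearest related results concern Euler schemes. Milstein and Nussbaum [14] and Genon-Catalot and Larédo [7] treat diffusions with unknown drift. Clément [5] bounds the total variation distance between a sampled scalar SDE and its approximations for locally stable noise. From this literature we borrow the device of freezing coefficients. We also use the Hellinger process method of [9] and [8], Chapters IV–V. The parametrization (2.5) and the Poisson approximation of the jump times come from [4].

Section 2 states the results and Section 3 concludes. Sections 4–6 prove the three theorems, and Section 7 proves the remaining statements. The Appendix collects the facts on experiments that we use.

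## 2. Main results

### 2.1. GARCH and COGARCH experiments

Let $D$ be the Skorokhod space on $[0,1]$. We write $\ell$ for Lebesgue measure, $\varepsilon_x$ for a point mass and $\Rightarrow$ for convergence in law. The image of a measure $\mu$ under $z\mapsto e^uz$ is denoted by $\mu^u$. The distances $\|\cdot\|$, $H$ and $\Delta$ and the affinity $\rho$ are defined in the Appendix.

Let $L$ be a Lévy process with Gaussian variance $\sigma^2$ and Lévy measure $\nu$. For each $n$, let $Z_{n,1},\dots,Z_{n,n}$ be i.i.d. with law $\mu_n$. We assume throughout that
$$L_n:=\sum_{k\le n\,\cdot}Z_{n,k}\ \Rightarrow\ L\quad\text{in }D.\tag{2.1}$$
Given coefficients $c_n=(h_{0,n},\beta_n,\alpha_n,\lambda_n)\in[0,\infty)^4$, GARCH is defined by $h_n(0)=h_{0,n}$ and
$$X_{n,k}=h_n^{1/2}(k-1)Z_{n,k},\qquad h_n(k)=\beta_n+\alpha_nh_n(k-1)+\lambda_nX_{n,k}^2 .\tag{2.2}$$
We observe $G_n(t)=\sum_{k\le nt}X_{n,k}$, $0\le t\le1$.

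Put $\Theta_0=(0,\infty)\times[0,\infty)^3$ and $\Theta_+=(0,\infty)^4$. For $\theta=(h_0,\beta,\alpha,\lambda)\in\Theta_0$, COGARCH is the solution of
$$dG(t)=h^{1/2}(t-)\,dL(t),\qquad dh(t)=(\beta-\alpha h(t))\,dt+\lambda h(t-)\,d[L](t),\tag{2.3}$$
with $G(0)=0$ and $h(0)=h_0$. In [11] only the jump part of $[L]$ appears, which amounts to shifting $\alpha$ by $\lambda\sigma^2$.

The volatility is a function of the parameter and the observed path. Indeed, $h(t)=h_\theta(t,G)$, where
$$h_\theta(t,x)=g_\theta(t)+\lambda\int_{(0,t]}e^{-\alpha(t-s)}\,d[x](s),\qquad g_\theta(t)=h_0e^{-\alpha t}+\beta\int_0^te^{-\alpha s}ds.\tag{2.4}$$

We say that $(c_n)$ *matches* $\theta$ if $(h_{0,n},n\beta_n,n(1-\alpha_n),\lambda_n)\to\theta$. Unless stated otherwise, we use the parametrization called $H_n^{(0)}$ in [4]:
$$c_n(\theta)=\Big(g_\theta(1/n),\ \beta\int_0^{1/n}e^{-\alpha s}ds,\ e^{-\alpha/n},\ \lambda e^{-\alpha/n}\Big).\tag{2.5}$$
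For this choice, induction gives $h_n(k-1)=h_\theta(\tfrac kn-,G_n)$.

Let $P_{n,\theta}$ and $P_\theta$ be the laws of $G_n$ and $G$ on $D$. For $\Theta\subseteq\Theta_0$, our experiments are
$$\mathcal E_n(\Theta)=(P_{n,\theta})_{\theta\in\Theta},\qquad \mathcal E(\Theta)=(P_\theta)_{\theta\in\Theta}.$$
We say that $\mathcal E_n\to\mathcal E$ *strongly on* $\Theta$ if $\Delta(\mathcal E_n(\Theta),\mathcal E(\Theta))\to0$. The convergence is *weak on* $\Theta$ if it is strong on every finite subset.

### 2.2. Randomly thinned innovations: COGARCH vs. MCOGARCH

In this subsection we assume, as in [4], that
$$\mu_n=(1-p_n)\varepsilon_0+p_nQ_n,\qquad np_n\to\gamma\in(0,\infty),\qquad\|Q_n-Q\|\to0.\tag{2.6}$$
Thus $L$ is compound Poisson with $\nu=\gamma Q$. We take $Q(\{0\})=0$, since an atom at zero can be absorbed in the thinning. For $K,\delta\ge0$, put
$$\Theta^K=\{\theta\in\Theta_0:\alpha\le K,\ \beta\le Kh_0\},\qquad\omega(\delta)=\sup_{|u|\le\delta}\|Q-Q^u\|.$$

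**Theorem 2.1.** *Assume (2.6).*

(i) *For every $Q$, $\mathcal E_n\to\mathcal E$ weakly on $\Theta_0$.*

(ii) *For $n>\gamma$ and $K\ge0$,*
$$\Delta(\mathcal E_n(\Theta^K),\mathcal E(\Theta^K))\le|np_n-\gamma|+\gamma\|Q_n-Q\|+\frac{\gamma^2}n+\gamma\,\omega\Big(\frac K{2n}\Big).$$

(iii) *If $p_n=\gamma/n$ and $Q_n=Q$, then $\liminf_n n\,\Delta(\mathcal E_n(\Theta^K),\mathcal E(\Theta^K))\ge\gamma^2e^{-\gamma}/4$.*

If $Q\ll\ell$, then $\omega(0+)=0$, so the bound in (ii) tends to zero even for $K=o(n)$. If $Q$ has a density $f$ with $zf(z)$ of bounded variation, then $\omega(\delta)=O(\delta)$. In the setting of (iii), the distance then has exact order $1/n$. This covers normal, Student, Cauchy and uniform jumps.

We now compare this with [4]. For $t=(t_1,\dots,t_m)$, put
$$v_{\theta,j}(t,y)=g_\theta(t_j)+\lambda\sum_{i<j}e^{-\alpha(t_j-t_i)}y_i^2.\tag{2.7}$$
Let $\Pi_{\theta,t}$ be the law of $(Y_1,\dots,Y_m)$, where $Y_j=v_{\theta,j}^{1/2}(t,Y)\zeta_j$ and the $\zeta_j$ are i.i.d. with law $Q$.

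Given its jump times $t$, COGARCH has jump sizes with law $\Pi_{\theta,t}$. The MCOGARCH experiment $\widehat{\mathcal E}$ has the same Poisson jump times. Given $m$ jumps, however, its jump sizes have law $\Pi_{\theta,(1/m,2/m,\dots,1)}$; see [4], (2.7)–(2.8).

**Proposition 2.1.** *Assume (2.6).*

(i) *Let $\Theta=\{(1,0,0,0),(e^a,0,a,0)\}$ with $a$ sufficiently large. Then*
$$\liminf_n\Delta(\mathcal E_n(\Theta),\widehat{\mathcal E}(\Theta))\ge\gamma e^{-\gamma}/3.$$

(ii) *The sequence $\mathcal E_n(\Theta_0)$ has no strong limit. If $Q=(\varepsilon_{-1}+\varepsilon_1)/2$, there is no strong limit even on the compact set $[1,2]^2\times\{0\}^2$.*

**Remark 2.1.** Part (i) contradicts Theorem 2.1 of [4] and the last conclusion of Theorem 2.2 there. The gap is in Section 4.3 of [4], where two intermediate experiments are identified through a time change of the observed path. A time change moves the jumps but preserves their sizes, whereas the sizes have different laws in those two experiments. Part (ii) shows that no other choice of limit gives uniformity over the whole parameter space.

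### 2.3. General innovations

Call $L$ a *sum of jumps* if it has finite variation and $L(t)=\sum_{s\le t}\Delta L(s)$. Define
$$\psi_n(u)=nH^2(\mu_n,\mu_n^u),\qquad\psi(u)=\begin{cases}H^2(\nu,\nu^u),&\text{if $L$ is a sum of jumps or }u=0,\\ \infty,&\text{otherwise.}\end{cases}$$
These functions measure how well a constant change of scale can be detected. We call $L$ *regular* if $\nu\ll\ell$ and $\psi$ is finite everywhere. Our condition on the innovations is
$$\psi_n(u)\to\psi(u)\quad\text{in }[0,\infty]\text{ for every }u\in\mathbb R.\tag{H}$$

**Theorem 2.2.** *Assume (2.1).*

(i) *If $L$ is regular, the following are equivalent:*

- (a) *condition* (H);
- (b) *$\mathcal E_n\to\mathcal E$ weakly on $\Theta_0$;*
- (c) *$\mathcal E_n\to\mathcal E$ strongly on every compact $\Theta\subseteq\Theta_0$.*

*In that case,* (c) *also holds for any parametrization that matches $\theta$ uniformly on $\Theta$, such as those of* [10] *and* [13].

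(ii) *If $\nu(\mathbb R)=\infty$ and $\psi$ is not finite everywhere, then $\mathcal E_n\to\mathcal E$ weakly on $\Theta_+$ if and only if* (H) *holds.*

(iii) *We always have $\liminf_n\psi_n\ge\psi$. Condition* (H) *holds if $\mu_n$ is the law of $L(1/n)$.*

*Gamma and variance gamma noise.* Let $L$ be a sum of jumps with Lévy density $c_\pm e^{-a_\pm|z|}/|z|$ on the two half-lines. Frullani's integral gives
$$\psi(u)=2(c_++c_-)\log\cosh(u/2),$$
so $L$ is regular. Quasi-invariance of gamma-type processes under scaling is well known; see [17] and [2].

*Stable and normal inverse Gaussian noise.* If $\psi(u)<\infty$ for some $u\ne0$, the proof of Lemma 5.1 shows that $\nu(|z|>\eta)=O(\log^2\eta)$ as $\eta\downarrow0$. Hence $\psi=\infty$ off zero for these processes. By (ii) and (iii), every array satisfying (2.1) then gives weak convergence to COGARCH on $\Theta_+$. Here stable means of index less than two.

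**Remark 2.2.** In (2.6), suppose only that $np_n\to\gamma$ and $Q_n\Rightarrow Q\ll\ell$. Then $\|Q_n-Q\|\to0$ is necessary as well as sufficient for weak convergence to COGARCH on $\Theta_0$.

### 2.4. Lévy increments

By a compound Poisson process we mean one without drift, and we include the zero process.

**Theorem 2.3.** *Let $L$ be any Lévy process and let $Z_{n,k}=L(k/n)-L((k-1)/n)$.*

(i) *$\mathcal E_n\to\mathcal E$ weakly on $\Theta_+$ if and only if $L$ is compound Poisson or $\nu(\mathbb R)=\infty$.*

(ii) *Let $\nu\ll\ell$, and let $\Theta\subseteq\Theta_+$ be compact with non-empty interior. Then $\mathcal E_n\to\mathcal E$ strongly on $\Theta$ if and only if $L$ is regular.*

In the cases excluded by (i), $L$ can move without jumping on all of $[0,1]$. On that event, GARCH carries information about $\lambda$ that COGARCH does not. For $\sigma>0$, this information comes from fluctuations of the squared innovations, which are also behind the non-equivalence in [21].

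**Remark 2.3.** The experiment of observing COGARCH only at the times $k/n$ converges to $\mathcal E$ weakly on $\Theta_0$ for every $L$, and strongly on compact sets for regular $L$. Our results therefore also compare GARCH with discretely sampled COGARCH.

## 3. Conclusion

COGARCH is the limit experiment of GARCH with unobserved volatility in the thinned model. It is also the limit for the increments of every infinitely active Lévy process. For regular noise, convergence of the four-parameter experiment is equivalent to condition (H), which involves only a single innovation. We have treated the law of the noise as known and the time horizon as fixed. Rates of convergence are obtained here only in the thinned model.

## 4. Proof of Theorem 2.1

We first record convergence in law, which is used in all three theorems. We then prove (ii) and (iii) by coupling, and (i) by comparing affinities.

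### 4.1. Statement and proof of Lemma 4.1

The following is a routine variant of the results in [10] and [13].

**Lemma 4.1.** *Assume (2.1). If $(c_n)$ matches $\theta\in\Theta_0$, then $(G_n,h_n(\lfloor n\cdot\rfloor))\Rightarrow(G,h)$.*

*Proof.* For a continuous truncation function $\tau$, the first characteristic of $L_n$ is $\lfloor nt\rfloor E\tau(Z_{n,1})$. By (2.1), $nE\tau(Z_{n,1})$ converges, so these characteristics have uniformly bounded variation. Hence $(L_n)$ is predictably uniformly tight and $(L_n,[L_n])\Rightarrow(L,[L])$; see [8], Section VI.6.

The process $h_n(\lfloor nt\rfloor)$ solves a linear equation driven by $\beta_n\lfloor nt\rfloor$ and $\lambda_n[L_n](t)-(1-\alpha_n)\lfloor nt\rfloor$. These drivers converge jointly with $L_n$ and have tight total variation. Under predictable uniform tightness, solutions of Lipschitz equations and stochastic integrals converge jointly with their drivers ([8], Theorems IX.6.9 and VI.6.22). Apply the first statement to $h_n$ and the second to $G_n$. ∎

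Write $\rho_n(\theta,\theta')=\rho(P_{n,\theta},P_{n,\theta'})$ and $\rho(\theta,\theta')=\rho(P_\theta,P_{\theta'})$. Lemmas 4.1 and A.1 give
$$\limsup_n\rho_n(\theta,\theta')\le\rho(\theta,\theta').\tag{4.1}$$
Moreover, $\mathcal E_n\to\mathcal E$ weakly on $\Theta$ if and only if
$$\liminf_n\rho_n(\theta,\theta')\ge\rho(\theta,\theta')\qquad\text{for all }\theta,\theta'\in\Theta.\tag{4.2}$$

We also fix a Lebesgue null Borel set $S\subseteq\mathbb R\setminus\{0\}$ carrying the singular part of $\nu$. By Fubini's theorem, $\int\nu(e^{-u}S)\,du=0$. Thus
$$N:=\{u:\nu^u(S)>0\}\quad\text{is Lebesgue null.}\tag{4.3}$$

### 4.2. Proof of Theorem 2.1 (part I)

Replacing $(p_n,Q_n)$ by $(\gamma/n,Q)$ changes $\mu_n^{\otimes n}$, and hence each $P_{n,\theta}$, by at most $|np_n-\gamma|+\gamma\|Q_n-Q\|$. We may therefore assume that $p_n=\gamma/n$ and $Q_n=Q$.

Let $T^n$ and $T$ be the vectors of jump times of $G_n$ and $G$. Their laws do not depend on $\theta$. In both experiments, the jump sizes given the times $t$ have law $\Pi_{\theta,t}$.

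(ii) The Bernoulli and Poisson laws with mean $p$ are within distance $p^2$. We can thus couple $T$ and $T^n$ so that, with probability at least $1-\gamma^2/n$, they have equal length and $T_j^n=\lceil nT_j\rceil/n$ for all $j$.

Let $\theta\in\Theta^K$. Then $(\log g_\theta)'=\beta/g_\theta-\alpha\ge-K$. If this derivative is positive somewhere, then $g_\theta$ is increasing, so the derivative is at most $\beta/h_0\le K$.

Now let $0\le t_j'-t_j\le1/n$ for $j\le m$. Replacing $t$ by $t'$ changes each term of (2.7) by a factor in $[e^{-K/n},e^{K/n}]$. Changing one transition kernel at a time gives
$$\|\Pi_{\theta,t}-\Pi_{\theta,t'}\|\le m\,\omega(K/(2n)).$$

Consider the randomization that keeps the jump sizes and redraws the times from their conditional law in the coupling. If the lengths differ, it returns the zero path. It does not depend on $\theta$ and can be used in either direction. Since the mean number of jumps is $\gamma$, its error is at most $\gamma^2/n+\gamma\omega(K/(2n))$.

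(iii) Take $\theta=(1,0,0,0)$ and $\theta'=(c,0,0,0)$, and let $c\to\infty$. In each experiment, the distance between the two laws tends to the probability of at least one jump. By (A.1),
$$2\Delta\ge e^{-\gamma}-(1-\gamma/n)^n\sim\frac{\gamma^2e^{-\gamma}}{2n}.$$

### 4.3. Proof of Theorem 2.1 (part II)

We prove (i). Fix $\theta,\theta'\in\Theta_0$ and put $a(t)=\rho(\Pi_{\theta,t},\Pi_{\theta',t})$. Then $\rho_n(\theta,\theta')=Ea(T^n)$ and $\rho(\theta,\theta')=Ea(T)$. The function $a$ may be discontinuous. We construct a lower semicontinuous minorant that equals it almost everywhere.

Fix the number $m$ of jumps. Let $y(t,z)$ be the jump sizes produced under $\theta$ by innovations $z\in\mathbb R^m$, and put
$$U_j(t,z)=\tfrac12\log\frac{v_{\theta',j}(t,y(t,z))}{v_{\theta,j}(t,y(t,z))}.$$
This function depends on $z$ only through $z_1,\dots,z_{j-1}$. It is real analytic in $t\in(0,\infty)^m$.

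Let $r(u,\cdot)^2$ be the density with respect to $Q$ of the $Q$-continuous part of $Q^u$. Then
$$a(t)=\int\prod_{j=1}^m r(U_j(t,z),z_j)\,Q^{\otimes m}(dz).$$
Let $B$ be the set of $z$ such that, for every $j$, either $z_j\notin S$ or $U_j(\cdot,z)$ is constant. Define $\tilde a(t)\le a(t)$ by restricting the integral to $B$.

Suppose that $U_j(\cdot,z)$ is not constant. Its gradient then vanishes only on a null set, so $U_j(t,z)\notin N$ for almost every $t$. For $u\notin N$, we have $r(u,z_j)=0$ for $Q$-almost every $z_j\in S$. Fubini's theorem now gives $\tilde a=a$ almost everywhere.

Next, let $f_u$ be the Lebesgue density of the absolutely continuous part of $Q^u$. On $S^c$ we have $r(u,\cdot)=(f_u/f_0)^{1/2}$, $Q$-almost everywhere. Dilations are continuous in $L^2(\ell)$, so $u\mapsto r(u,\cdot)1_{S^c}$ is continuous in $L^2(Q)$. On $B$, each factor of the integrand is therefore continuous in $t$ in $Q^{\otimes m}$-measure. By Fatou's lemma, $\tilde a$ is lower semicontinuous.

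Finally, $T^n\Rightarrow T$, and $T$ has a density given its length. Hence
$$\liminf_nEa(T^n)\ge\liminf_nE\tilde a(T^n)\ge E\tilde a(T)=Ea(T).$$
This is (4.2). ∎

## 5. Proof of Theorem 2.2

The proof has three parts. The first treats pairs of parameters whose volatilities are proportional. The second reduces the regular case to such pairs by freezing the volatility. The third shows that, in the setting of (ii), all other pairs have mutually singular limits.

### 5.1. Statement and proof of Lemmas 5.1 and 5.2

The distance $H$ is invariant under dilations. Hence $\psi^{1/2}$ and $\psi_n^{1/2}$ are even and subadditive, and $\Gamma=\{\psi<\infty\}$ is a Borel subgroup of $\mathbb R$.

**Lemma 5.1.**

(i) *If $H^2(\nu,\nu^u)<\infty$ for some $u\ne0$, then $\int(|z|\wedge1)\,\nu(dz)<\infty$.*

(ii) *Either $\ell(\Gamma)=0$, or $\Gamma=\mathbb R$ and $\nu(S)<\infty$.*

(iii) *If $L$ is regular, then $\psi$ is continuous. If* (H) *also holds, then $\psi_n\to\psi$ locally uniformly.*

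*Proof.* (i) Take $u>0$ and put $m_j=\nu(e^{-(j+1)u}<|z|\le e^{-ju})$. Then
$$\sum_{j\ge0}\big(m_{j+1}^{1/2}-m_j^{1/2}\big)^2\le H^2(\nu,\nu^u).$$
The Cauchy–Schwarz inequality gives $m_j=O(j)$, which proves the claim.

(ii) By Steinhaus' theorem, a subgroup of positive measure equals $\mathbb R$. In that case, choose $u\notin N$. Then $\nu(S)\le H^2(\nu,\nu^u)<\infty$.

(iii) Let $f_u$ be the density of $\nu^u$. The functions $b_u=f_u^{1/2}-f_0^{1/2}$ belong to $L^2(\ell)$, and $\|b_u-b_v\|_2^2=\psi(u-v)$.

Fix $\eta>0$. Since $L^2(\ell)$ is separable, countably many translates of $\{\psi<\eta\}$ cover $\mathbb R$. This set therefore has positive measure. Steinhaus' theorem gives $\psi<4\eta$ near zero, and subadditivity gives continuity everywhere.

Now assume (H), and choose $\delta>0$ with $\psi<\eta$ on $[-\delta,\delta]$. For large $n$, the set $B_n=\{v\in[-\delta,\delta]:\psi_n(v)<\eta\}$ has measure greater than $3\delta/2$. It then meets $B_n+u$ whenever $|u|\le\delta$. Thus
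$$\sup_{|u|\le\delta}\psi_n(u)\le4\eta\quad\text{for large }n.$$
Together with subadditivity and (H), this gives locally uniform convergence. ∎

For $\theta,\theta'\in\Theta_0$ and a path $x$, put
$$U(t)=\tfrac12\log\big(h_{\theta'}(t-,x)/h_\theta(t-,x)\big).$$
Here $[x]$ is a version of the quadratic variation that is valid under both laws. If $\sigma=0$, we take the sum of squared jumps.

**Lemma 5.2.** *For every $L$ and all $\theta,\theta'\in\Theta_0$,*
$$\int\exp\Big(\frac12\int_0^1\psi(U(t))\,dt\Big)\,d\sqrt{P_\theta P_{\theta'}}\le1.$$

*Proof.* If $\sigma>0$, then $[x]^c(t)=\sigma^2\int_0^th_\theta(s,x)\,ds$ holds $P_\theta$-a.s. If $L$ has finite variation and drift $b\ne0$, then
$$x(t)-\sum_{s\le t}\Delta x(s)=b\int_0^th_\theta^{1/2}(s,x)\,ds\qquad P_\theta\text{-a.s.}$$
The same identities hold for $\theta'$, and $\sqrt{P_\theta P_{\theta'}}$ is absolutely continuous with respect to both laws. In these two cases it is therefore carried by paths with $U=0$ almost everywhere, and the claim follows.

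In all other cases, $\psi(u)=H^2(\nu,\nu^u)$ for every $u$, by Lemma 5.1(i). Under $P_\theta$, the jump measure of $x$ has compensator $\kappa_t(dy)\,dt$, where $\kappa_t$ is the image of $\nu$ under $z\mapsto h_\theta^{1/2}(t-,x)z$. Define $\kappa_t'$ in the same way from $\theta'$. Let $k,k'$ be predictable densities of these kernels with respect to their sum.

Let $\phi_j(t,y)$ be $\frac12\log(k'/k)$ truncated to $[-j,j]$ when $|y|>1/j$, and zero otherwise. Put
$$M=\exp\Big(\sum_t\phi_j(t,\Delta x(t))-\iint(e^{\phi_j}-1)\,d\kappa_t\,dt\Big).$$
Define $M'$ likewise with $-\phi_j$ and $\kappa'$. These are terminal values of non-negative local martingales starting at one, under $P_\theta$ and $P_{\theta'}$ respectively. By Cauchy–Schwarz,
$$\int(MM')^{1/2}\,d\sqrt{P_\theta P_{\theta'}}\le1.$$
The sums over jumps cancel in the product, so
$$\log(MM')=\iint\big[(1-e^{\phi_j})k+(1-e^{-\phi_j})k'\big]\,d(\kappa_t+\kappa_t')\,dt.$$
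The bracket is concave in $\phi_j$, vanishes at zero, and is largest at $\frac12\log(k'/k)$. It is therefore non-negative and increases to $(\sqrt k-\sqrt{k'})^2$ as $j\to\infty$. Since $H^2(\kappa_t,\kappa_t')=\psi(U(t))$, monotone convergence completes the proof. ∎

### 5.2. Proof of Theorem 2.2 (part I)

Call $\theta,\theta'$ *proportional* if $\theta'=(e^{2u}h_0,e^{2u}\beta,\alpha,e^{2u}\lambda)$ for some $u$. In this case $U\equiv u$. We claim that
$$\rho_n(\theta,\theta')=\Big(1-\frac{\psi_n(u)}{2n}\Big)^n,\qquad\rho(\theta,\theta')=e^{-\psi(u)/2}.\tag{5.1}$$
The first identity holds because each pair of transition kernels has affinity $\rho(\mu_n,\mu_n^u)$. Lemma 5.2 gives "$\le$" in the second.

For the reverse inequality, we may assume that $u\ne0$ and $\psi(u)<\infty$, so $L$ is a sum of jumps. Take $\mu_n$ to be the law of $L(1/n)$. The laws $\mu_n$ and $\mu_n^u$ arise by summing the points of Poisson processes with intensities $\nu/n$ and $\nu^u/n$. By (A.2), $\rho(\mu_n,\mu_n^u)\ge e^{-\psi(u)/(2n)}$. Thus $\rho_n\ge e^{-\psi(u)/2}$ for this array, and (4.1) proves the claim.

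For Lévy increments, this argument also shows that $\rho_n\to\rho$ for all proportional pairs; if $\psi(u)=\infty$, use (4.1). For any array, (5.1) shows that (H) is equivalent to $\rho_n\to\rho$ for proportional pairs. Together with (4.1), these facts prove (iii) and the necessity of (H) in (i) and (ii).

### 5.3. Statement and proof of Lemma 5.3

The next bound is a discrete-time version of those in [9].

**Lemma 5.3.** *Let $P,P'$ be laws on $\mathbb R^n$ with successive transition kernels $p_k,p_k'$. Put $a_k=H^2(p_k,p_k')$ and $A=\sum_ka_k$. Then, for $\eta>0$,*
$$\|P-P'\|\le\sqrt\eta+P(A>\eta).$$

*Proof.* Let $P''$ use the kernel $p_k'$ when $a_1+\dots+a_k\le\eta$, and $p_k$ otherwise. Let $a_k''$ be the squared Hellinger distance between the $k$th kernels of $P$ and $P''$. Then $\sum_ka_k''\le\eta$ on every path.

With subscripts denoting the laws of initial segments, telescoping gives
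$$H^2(P,P'')=\sum_k\int a_k''\,d\sqrt{P_{k-1}P_{k-1}''}\le\frac12\int\sum_ka_k''\,d(P+P'')\le\eta.$$
The laws $P'$ and $P''$ agree on $\{A\le\eta\}$. Hence $P(B)\le P'(B)+\sqrt\eta+P(A>\eta)$ for every Borel set $B$. ∎

### 5.4. Proof of Theorem 2.2 (part II)

Let $L$ be regular and assume (H). We prove (b) and (c).

*Step 1: freezing the volatility.* Fix $d\in\mathbb N$. For a path $x$, let $y_j=x(j/d)-x((j-1)/d)$. Write $v_{\theta,j}(y)$ for (2.7) with $t_i=i/d$, and put
$$h_\theta^{[d]}(t,x)=v_{\theta,j}(y),\qquad (j-1)/d<t\le j/d.$$
Let $P_{n,\theta}^{[d]}$ be the law of the solution of $dY=h_\theta^{[d]}(t,Y)^{1/2}dL_n$. Define $P_\theta^{[d]}$ in the same way with $L$.

Let $(c_n)$ be any sequence matching $\theta$, and let $P_{n,c_n}$ be the corresponding GARCH law. We show that
$$\lim_{d\to\infty}\limsup_{n\to\infty}\|P_{n,c_n}-P_{n,\theta}^{[d]}\|=0.\tag{5.2}$$
For these two laws, the quantity $A$ of Lemma 5.3 is
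$$A_{n,d}=\frac1n\sum_{k=1}^n\psi_n\Big(\frac12\log\frac{h_\theta^{[d]}(k/n,G_n)}{h_n(k-1)}\Big).$$
Realize the convergence in Lemma 4.1 almost surely. The path $G$ is a.s. continuous at the points $j/d$, and each path of $h$ is bounded away from zero and infinity. By Lemma 5.1(iii) and bounded convergence,
$$A_{n,d}\to A_d:=\int_0^1\psi\Big(\frac12\log\frac{h_\theta^{[d]}(t,G)}{h(t)}\Big)\,dt.$$

For a step function $x$, we have $h_\theta^{[d]}(t,x)\to h_\theta(t-,x)$ as $d\to\infty$. The path $G$ is a limit of step functions in the variation norm. Both sides are continuous in that norm, uniformly in $d$, so the convergence also holds for $x=G$. Moreover,
$$\min_{[0,1]} g_\theta\le h_\theta^{[d]}(t,G)\le\max_{[0,1]} g_\theta+\lambda\Big(\sum_s|\Delta G(s)|\Big)^2.$$
Since $\psi$ is continuous, $A_d\to0$ a.s. Lemma 5.3 now gives (5.2).

The finite-dimensional marginals of $P_{n,\theta}^{[d]}$ and $P_{n,\theta}$ converge to those of $P_\theta^{[d]}$ and $P_\theta$. By lower semicontinuity of total variation, (5.2) implies
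$$\lim_{d\to\infty}\|P_\theta-P_\theta^{[d]}\|=0.\tag{5.3}$$

*Step 2: affinities of the frozen models.* Fix $d$, and let
$$L_{n,j}(t)=L_n((j-1+t)/d)-L_n((j-1)/d),\qquad0\le t\le1.$$
This block contains $n/d+O(1)$ innovations and converges in law to $L(\cdot/d)$.

For $v,v'>0$, take the geometric mean of the laws of $\sqrt v\,L_{n,j}$ and $\sqrt{v'}\,L_{n,j}$. Let $R_{n,j}(v,v';\cdot)$ be its image under $x\mapsto x(1)$. Define $R(v,v';\cdot)$ likewise from $L(\cdot/d)$.

Suppose that $(v_n,v_n')\to(v,v')$, and put $u=\frac12\log(v'/v)$. By Lemma 5.1(iii), the mass of $R_{n,j}(v_n,v_n';\cdot)$ tends to $e^{-\psi(u)/(2d)}$. By (5.1) applied to $L(\cdot/d)$, this is the mass of $R(v,v';\cdot)$. Lemma A.1 therefore gives
$$R_{n,j}(v_n,v_n';\cdot)\Rightarrow R(v,v';\cdot).\tag{5.4}$$

A block of the frozen process depends on the earlier blocks only through their total increments. Hence
$$\rho(P_{n,\theta}^{[d]},P_{n,\theta'}^{[d]})=\int\cdots\int\prod_{j=1}^dR_{n,j}\big(v_{\theta,j}(y),v_{\theta',j}(y);dy_j\big).$$
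The same formula with $R$ gives $\rho(P_\theta^{[d]},P_{\theta'}^{[d]})$.

Integrate in the order $y_d,\dots,y_1$. The successive integrals are bounded by one. By (5.4) and induction, each converges to its counterpart along every convergent sequence of the remaining arguments. Thus
$$\rho(P_{n,\theta}^{[d]},P_{n,\theta'}^{[d]})\to\rho(P_\theta^{[d]},P_{\theta'}^{[d]}).$$
Affinity is uniformly continuous in total variation. So (5.2) and (5.3) give $\rho_n(\theta,\theta')\to\rho(\theta,\theta')$, which proves (b).

*Step 3: uniformity.* By (5.2) and the triangle inequality,
$$\|P_{n,c_n}-P_{n,\theta}\|\to0\quad\text{whenever $(c_n)$ matches }\theta.\tag{5.5}$$
This applies to $c_n(\theta_n)$ whenever $\theta_n\to\theta$. Given $\eta>0$, each $\theta$ therefore has a neighbourhood $V$ such that
$$\limsup_n\sup_{\theta'\in V}\|P_{n,\theta'}-P_{n,\theta}\|\le\eta,\qquad\sup_{\theta'\in V}\|P_{\theta'}-P_\theta\|\le\eta.\tag{5.6}$$
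The second inequality follows from the first by lower semicontinuity.

Cover a compact $\Theta$ by finitely many such neighbourhoods. By (b), there are kernels in both directions whose errors at the centres tend to zero. Kernels contract total variation, so their errors on $\Theta$ are at most $2\eta+o(1)$. This proves (c), and (c) clearly implies (b).

The assertion on other parametrizations follows from (5.5) by passing to convergent subsequences of parameters in $\Theta$.

### 5.5. Statement and proof of Lemma 5.4

**Lemma 5.4.** *Let $\nu(\mathbb R)=\infty$, and let $\theta,\theta'\in\Theta_+$ be non-proportional. The following holds almost surely under both laws. If $\sigma=0$, then $\ell\{t:U(t)\in C\}=0$ for every Lebesgue null Borel set $C$. If $\sigma>0$, then $\ell\{t:U(t)\ne0\}>0$.*

*Proof.* Almost every path $x$ has a dense set of jump times. Fix such a path and write $h=h_\theta(\cdot,x)$ and $h'=h_{\theta'}(\cdot,x)$. Primes refer to $\theta'$, and dots denote time derivatives.

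Let $\sigma=0$. The function $J(t)=\sum_{s\le t}e^{\alpha s}(\Delta x(s))^2$ is strictly increasing, and its derivative vanishes almost everywhere. Put $a=\beta/h-\alpha$. By (2.4), almost everywhere,
$$\dot h/h=a,\qquad\dot a=-a(a+\alpha).$$
The same identities hold with primes.

We use the following fact [19]: if a function is differentiable at each point of a set $E$ and maps $E$ into a null set, then its derivative vanishes almost everywhere on $E$.

Take $E=\{t:\frac12\log(h'/h)(t)\in C\}$. Applying the fact to $\log(h'/h)$ gives $a=a'$ almost everywhere on $E$. Applying it again to $a-a'$ gives $a(\alpha-\alpha')=0$ almost everywhere on $E$.

If $\alpha\ne\alpha'$, then almost everywhere on $E$,
$$0=h(t)-\beta/\alpha=e^{-\alpha t}\big(h_0-\beta/\alpha+\lambda J(t)\big).$$
If $\alpha=\alpha'$, then almost everywhere on $E$,
$$0=\beta'h(t)-\beta h'(t)=e^{-\alpha t}\big(\beta'h_0-\beta h_0'+(\beta'\lambda-\beta\lambda')J(t)\big).$$
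Each equation has at most one solution, because $J$ is strictly increasing and the parameters are not proportional. Thus $\ell(E)=0$.

Now let $\sigma>0$, and suppose that $U=0$ almost everywhere. Then $h=h'$ on $[0,1)$. The initial values give $h_0=h_0'$ and the jumps give $\lambda=\lambda'$. It follows that $\beta-\alpha h=\beta'-\alpha'h$. Since $h$ is not constant, $\theta=\theta'$, a contradiction. ∎

### 5.6. Proof of Theorem 2.2 (part III)

It remains to prove sufficiency in (ii). Proportional pairs are covered by (H) and (5.1).

Consider any other pair. By Lemma 5.1(ii), $\Gamma$ is a null set, and $\Gamma=\{0\}$ if $\sigma>0$. Lemma 5.4 gives $\int_0^1\psi(U(t))\,dt=\infty$ almost surely. Lemma 5.2 then forces $\rho(\theta,\theta')=0$, so (4.2) holds. ∎

## 6. Proof of Theorem 2.3

By Theorem 2.2(iii), condition (H) holds throughout this section.

### 6.1. Proof of Theorem 2.3 (part I)

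We prove sufficiency in (i). The increments of a non-zero compound Poisson process satisfy (2.6), so Theorem 2.1 applies. The zero process is trivial.

Let $\nu(\mathbb R)=\infty$. In view of Theorem 2.2(ii), assume that $\Gamma=\mathbb R$. Then $s:=\nu(S)$ is finite by Lemma 5.1(ii). Removing the jumps with sizes in $S$ leaves a Lévy process $L^{\rm ac}$. It is regular, since $H^2(\nu,\nu^u)$ is the sum of the contributions of the absolutely continuous and singular parts. We mark the quantities belonging to $L^{\rm ac}$ with the same superscript.

With probability $e^{-s}$ no jump is removed, independently of $L^{\rm ac}$. Hence $P_{n,\theta}\ge e^{-s}P_{n,\theta}^{\rm ac}$, and Theorem 2.2(i) gives
$$\liminf_n\rho_n(\theta,\theta')\ge e^{-s}\rho^{\rm ac}(\theta,\theta').\tag{6.1}$$

By (5.1), it suffices to consider non-proportional pairs. Let $B_\theta$ be the set of paths having a jump with $\Delta x(t)\,h_\theta^{-1/2}(t-,x)\in S$. The restriction of $P_\theta$ to $B_\theta^c$ is $e^{-s}P_\theta^{\rm ac}$. By the compensation formula, (4.3) and Lemma 5.4,
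$$P_{\theta'}(B_\theta)\le E_{\theta'}\int_0^1\nu^{U(t)}(S)\,dt=0.$$
By symmetry, $P_\theta(B_{\theta'})=0$. Thus $\sqrt{P_\theta P_{\theta'}}$ vanishes on $B_\theta\cup B_{\theta'}$, and
$$\rho(\theta,\theta')\le e^{-s}\rho^{\rm ac}(\theta,\theta').$$
Together with (6.1), this proves (4.2).

### 6.2. Proof of Theorem 2.3 (part II)

We prove necessity in (i). Let $L(t)$ be the sum of $bt+\sigma W(t)$ and an independent compound Poisson process of rate $\gamma\ge0$. Here $W$ is a Brownian motion and $(b,\sigma)\ne(0,0)$. For any $\theta\in\Theta_+$ and $\eta>0$, put
$$\theta'=(h_0,\beta,\alpha+\eta\sigma^2,\lambda+\eta).$$
We show that convergence fails on $\{\theta,\theta'\}$.

Split the laws according to whether $L$ has no jump or at least one:
$$P_{n,\theta}=e^{-\gamma}R_{n,\theta}+\widetilde R_{n,\theta},\qquad P_\theta=e^{-\gamma}R_\theta+\widetilde R_\theta.$$
Without jumps, the COGARCH volatility is the solution $\bar h$ of $d\bar h=(\beta-a\bar h)\,dt$ with $\bar h(0)=h_0$, where $a=\alpha-\lambda\sigma^2$. This function is the same for both parameters, so $R_\theta=R_{\theta'}$.

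By Lemma 4.1, $R_{n,\theta}\Rightarrow R_\theta$, and by subtraction $\widetilde R_{n,\theta}\Rightarrow\widetilde R_\theta$. The first limit is carried by continuous paths and the second by discontinuous paths.

Let $\delta_n\downarrow0$ slowly enough. For both parameters, the set $\{\sup_t|\Delta x(t)|\le\delta_n\}$ then has $R_n$-mass tending to one and $\widetilde R_n$-mass tending to zero. Splitting along this set and using lower semicontinuity, we obtain
$$\liminf_n\|P_{n,\theta}-P_{n,\theta'}\|\ge\|P_\theta-P_{\theta'}\|+e^{-\gamma}\liminf_n\|R_{n,\theta}-R_{n,\theta'}\|.$$
By (A.1), it suffices to show that the last lower limit is positive.

If $\sigma=0$, then $R_{n,\theta}$ and $R_{n,\theta'}$ are point masses. For $n\ge2$ they are distinct, because the values of $X_{n,2}$ differ.

Let $\sigma>0$ and work under $R_{n,\theta}$, so that $Z_{n,k}$ has law $N(b/n,\sigma^2/n)$. Put
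$$s_n=EZ_{n,1}^2,\qquad e_k=h_n(k-1)(Z_{n,k}^2-s_n),\qquad r_n=\alpha_n+\lambda_ns_n.$$
The $e_k$ are martingale differences, and $h_n(k)=\beta_n+r_nh_n(k-1)+\lambda_ne_k$. Also,
$$r_n=1-a/n+O(n^{-2}),\qquad\operatorname{Var}Z_{n,1}^2=2\sigma^4/n^2+O(n^{-3}).$$
The resulting recursions for the mean and variance give, uniformly in $k\le n$,
$$Eh_n(k)=\bar h(k/n)+O(1/n),\qquad\operatorname{Var}h_n(k)=O(1/n).$$

Consider $V_n=\sum_kX_{n,k}^2$. Then $EV_n=\sigma^2\int_0^1\bar h+O(1/n)$, and
$$V_n-EV_n=\sum_{k=1}^n\Big(1+\lambda_ns_n\sum_{i=0}^{n-k-1}r_n^i\Big)e_k.$$
Replacing $h_n(k-1)$ by $\bar h(k/n)$ in each $e_k$ changes this sum by $O(1/n)$ in $L^2$. The new summands are independent. By Lyapunov's theorem, $\sqrt n\,(V_n-\sigma^2\int_0^1\bar h)$ converges to a centred normal law with variance
$$2\sigma^4\int_0^1\bar h(t)^2\Big(1+\lambda\sigma^2\int_0^{1-t}e^{-aw}\,dw\Big)^2dt.$$
Passing to $\theta'$ preserves $a$ and $\bar h$ and increases $\lambda$. The same statistic thus has different limit laws under the two parameters. Hence $\liminf_n\|R_{n,\theta}-R_{n,\theta'}\|>0$.

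### 6.3. Proof of Theorem 2.3 (part III)

We prove (ii). Sufficiency follows from Theorem 2.2(i). Suppose that $L$ is not regular, and let $\theta$ be an interior point of $\Theta$.

If $\nu$ is finite, then $L$ is not compound Poisson, since otherwise $\psi\le2\nu(\mathbb R)$. Part II with small $\eta$ then excludes convergence on $\Theta$.

If $\nu$ is infinite, then $\mu_n\ll\ell$, because an infinite absolutely continuous Lévy measure gives absolutely continuous marginals ([18], Theorem 27.7). Since $\Gamma$ is null, we can choose $u_j\to0$ outside $\Gamma$. Let $\theta_j\in\Theta$ be the corresponding parameters proportional to $\theta$.

By (5.1), $\|P_\theta-P_{\theta_j}\|=1$ for all $j$. For fixed $n$, however, $\psi_n(u_j)\to0$, so $\|P_{n,\theta}-P_{n,\theta_j}\|\to0$. By (A.1), $\Delta(\mathcal E_n(\Theta),\mathcal E(\Theta))\ge1/2$ for every $n$. ∎

## 7. Proofs of the remaining results in Section 2

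### 7.1. Proof of Proposition 2.1

(i) Let $\theta=(1,0,0,0)$ and $\theta'=(e^a,0,a,0)$. Since $g_\theta(1)=g_{\theta'}(1)$, the two MCOGARCH laws agree on paths with at most one jump. Their distance is therefore at most $1-e^{-\gamma}-\gamma e^{-\gamma}$.

In COGARCH, the first jump is $\zeta_1$ under $\theta$ and $e^{a(1-T_1)/2}\zeta_1$ under $\theta'$. Consider the event that a first jump occurs and exceeds $a$ in modulus. As $a\to\infty$, its probability tends to $0$ under $\theta$ and to $1-e^{-\gamma}$ under $\theta'$. For large $a$, Lemma 4.1 thus gives
$$\liminf_n\|P_{n,\theta}-P_{n,\theta'}\|\ge\|P_\theta-P_{\theta'}\|\ge1-e^{-\gamma}-\gamma e^{-\gamma}/3.$$
Now apply (A.1).

(ii) As before, assume that $p_n=\gamma/n$ and $Q_n=Q$. Put the uniform prior on $(i,j)\in\{1,\dots,M\}^2$. For the two assertions, use respectively
$$\theta_{ij}=(e^{Ri},0,Rj,0)\qquad\text{and}\qquad\theta_{ij}=(1+i/M,1+j/M,0,0).$$

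Suppose that GARCH has exactly one jump, at time $k/n$. The law of its size depends on $(i,j)$ only through $ni-kj$ in the first case and $ni+kj$ in the second. Each of these takes at most $2nM$ values. Any rule therefore identifies $(i,j)$ with probability at most
$$P(\mathrm{Bin}(n,\gamma/n)\ge2)+2n/M.$$

In COGARCH, the first jump time $T_1$ is a.s. irrational, so each of $i\pm jT_1$ determines $(i,j)$. In the second case, the first jump reveals $i+jT_1$ exactly. In the first case, it reveals $i-jT_1+R^{-1}\log\zeta_1^2$. Taking $R$ large, we can make the success probability exceed any number below $1-e^{-\gamma}$.

Let $R\to\infty$ and then $M\to\infty$. The supremum of $\Delta(\mathcal E_n(\Theta'),\mathcal E(\Theta'))$ over finite subsets $\Theta'$ of the parameter set is thus at least $\gamma e^{-\gamma}+o(1)$. By Theorem 2.1(i), any strong limit would be equivalent to $\mathcal E$ on every finite subset. No such limit can exist. ∎

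### 7.2. Proofs of Remarks 2.2 and 2.3

In Remark 2.2, sufficiency is Theorem 2.1. For necessity, note that $L$ is regular and $\psi_n(u)=np_nH^2(Q_n,Q_n^u)$. Theorem 2.2 and Lemma 5.1(iii) give
$$\lim_{\delta\downarrow0}\limsup_n\sup_{|u|\le\delta}\|Q_n-Q_n^u\|=0.$$
Let $\phi$ be a continuous probability density supported in $[-\delta,\delta]$. Off zero, the measure $\int Q_n^u\phi(u)\,du$ has density
$$y\mapsto|y|^{-1}\int_{\{yz>0\}}\phi(\log(y/z))\,Q_n(dz).$$
These densities converge pointwise. By Scheffé's lemma, the smoothed measures converge in total variation to $\int Q^u\phi(u)\,du$. Letting $\delta\downarrow0$ gives $\|Q_n-Q\|\to0$.

For Remark 2.3, we have $G(\lfloor n\cdot\rfloor/n)\to G$ a.s. in $D$, and sampling can only increase affinities. Lemma A.1 gives weak convergence in deficiency. For regular $L$, the sampled laws inherit the second bound in (5.6), so the covering argument of Section 5.4 applies. ∎

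## Appendix

General references are Le Cam [12] and Strasser [20]. For $\sigma$-finite measures $P,P'$ with densities $p,p'$, the geometric mean $\sqrt{PP'}$ is the measure with density $\sqrt{pp'}$. Its mass is the affinity $\rho(P,P')$, and $H^2(P,P')=\int(\sqrt p-\sqrt{p'})^2$. Densities of kernels are always chosen jointly measurable.

For probability measures, put $\|P-P'\|=\sup_B|P(B)-P'(B)|$. Then $H^2=2-2\rho$ and $H^2/2\le\|P-P'\|\le H$. Markov kernels do not increase these distances. Total variation is lower semicontinuous under convergence in law. If two laws are built from successive kernels, their geometric mean is built from the geometric means of those kernels.

The deficiency of $(P_\theta)$ with respect to $(R_\theta)$ is $\inf_K\sup_\theta\|KP_\theta-R_\theta\|$, where $K$ ranges over Markov kernels. Le Cam's distance $\Delta$ is the larger of the two deficiencies. Bayes risks for losses in $[0,1]$ differ by at most $\Delta$, and
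$$\big|\,\|P_\theta-P_{\theta'}\|-\|R_\theta-R_{\theta'}\|\,\big|\le2\Delta.\tag{A.1}$$
Convergence in $\Delta$ also implies convergence of pairwise affinities.

The laws of two Poisson processes with intensities $\kappa,\kappa'$ have affinity
$$\exp\big(-\tfrac12H^2(\kappa,\kappa')\big).\tag{A.2}$$
See [16], Section 3.2, for finite intensities. The $\sigma$-finite case follows by taking products.

For a finite experiment $(P_1,\dots,P_m)$, put $\bar P=m^{-1}\sum_iP_i$. Convergence in $\Delta$ is equivalent to convergence in law of the density vectors $(dP_i/d\bar P)_i$ under $\bar P$; see [12], Chapter 3. The next lemma is a variant of Le Cam's results on distinguished statistics.

**Lemma A.1.** *Let $P_{n,i}\Rightarrow P_i$ on a Polish space, for $i=1,\dots,m$. Then*
$$\limsup_n\rho(P_{n,i},P_{n,j})\le\rho(P_i,P_j).$$
*If $\rho(P_{n,i},P_{n,j})\to\rho(P_i,P_j)$ for all $i,j$, then the experiments converge in $\Delta$, and $\sqrt{P_{n,i}P_{n,j}}\Rightarrow\sqrt{P_iP_j}$.*

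*Proof.* Let $X_n$ have law $\bar P_n$, and let $F_n$ be the density vector evaluated at $X_n$. Its entries are non-negative and sum to $m$. Hence $(X_n,F_n)$ is tight. Let $(X,F)$ be a subsequential limit.

Testing against bounded continuous functions of $X$ shows that $f_i:=E[F_i\mid X]$ equals $(dP_i/d\bar P)(X)$. Conditional Cauchy–Schwarz gives
$$E\big[\sqrt{F_iF_j}\,\big|\,X\big]\le\sqrt{f_if_j}.$$
Taking expectations proves the first assertion.

If the affinities converge as stated, equality holds almost surely. Then
$$E\big[(\sqrt{F_if_j}-\sqrt{F_jf_i})^2\,\big|\,X\big]=0,$$
so $F_if_j=F_jf_i$. Summing over $j$ gives $F_i=f_i$. Thus $(X_n,F_n)\Rightarrow(X,f)$ along the whole sequence, which gives both remaining assertions. ∎
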